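\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Isolated singularities of hyperbolic Monge--Amp\`ere equations and a J\"orgens theorem for indefinite improper affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the isolated singularities of embedded surfaces with prescribed negative curvature in $\R^3$, and of the corresponding hyperbolic Monge--Amp\`ere equations. A non-removable singularity is either a cone point, generated by an arbitrary smooth strictly convex curve, or a $C^1$ point at which two asymptotic curves touch. We deduce sharp removability criteria. Then we determine, with no growth assumption, all solutions of the Hessian $-1$ equation on the plane minus a closed discrete set.
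\end{abstract}

\section{Introduction}

Much of what is known about Monge--Amp\`ere equations in two variables comes from reading their solutions as surfaces. The basic examples are the equation of prescribed Gauss curvature and the Hessian equation $\det D^2f=\pm1$, whose graphs are the improper affine spheres.

In the elliptic case, isolated singularities are well understood. J\"orgens \cite{J1,J2} found all solutions of $\det D^2f=1$ on the plane and on the punctured plane, and G\'alvez, Mart\'{\i}nez and Mira \cite{GMM} treated finitely many punctures. The local classification was obtained in \cite{ACG} for this equation and in \cite{GHM} for constant positive curvature. G\'alvez, Jim\'enez and Mira \cite{GJM} extended it to a general positive analytic right-hand side.

In the hyperbolic case one loses convexity, elliptic regularity and uniformization. Mil\'an \cite{M1} solved the Cauchy problem for $\det D^2f=-1$. He found cone points among the revolution examples and observed that these examples never give a solution on the whole punctured plane. The survey \cite{MM} stresses how incomplete the theory is and, in view of the solutions $x_1x_2+g(x_1)$, does not expect a classification like that of J\"orgens.

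This paper deals with the following problem.
\begin{quote}
Describe the isolated singularities of the solutions of
\begin{equation}\label{MA}
\det D^2f=-\varphi(x,f,\nabla f)^2,\qquad \varphi>0,
\end{equation}
and of embedded surfaces with prescribed negative curvature. For $\varphi=1$, find all global solutions whose singularities are isolated.
\end{quote}
Coefficients and solutions are of class $C^\infty$ throughout. The answer has three parts.

First, an embedded surface with prescribed negative curvature which is merely continuous at one point is a Lipschitz graph near that point. The point is removable, \emph{tangential} or \emph{conical} (Theorem \ref{main}). The same holds for solutions of (\ref{MA}) whose $1$-jet stays in a compact subset of the domain of $\varphi$, and for all solutions when $\varphi=\varphi(x)$ (Theorem \ref{tame}).

Second, conical singularities correspond bijectively to oriented smooth strictly convex Jordan curves. A tangential singularity is determined by its tangent plane and two tangent arcs, and in the analytic category we say exactly which arcs occur (Theorem \ref{moduli}). A singularity is removable if $D^2f\in L^2$, or if $f\in C^{1,\alpha}$ with $\alpha>1/3$. Both exponents are sharp (Corollary \ref{rem}).

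Third, every solution of $\det D^2f=-1$ outside a closed discrete subset of $\R^2$ is $C^1$ on $\R^2$. It is either ruled or given explicitly by two monotone curves (Theorem \ref{global}). In particular, no global solution has a cone point.

Examples of both local types were known. Cone points were constructed from singular Cauchy data by Mil\'an \cite{M1,M2} for $\varphi=1$ and by Brander \cite{Br} for curvature $-1$. Global examples with singularities of the other type appear in \cite{M2,MM}. The closest earlier structure results are those of Rozendorn \cite{R1,R2}, who studied the asymptotic net at an isolated singular point of a surface assumed to be $C^1$, with a regular metric of negative curvature. The representation of solutions of $\det D^2f=-1$ by two plane curves is classical \cite{B}, and Kantor \cite{K} proved that the gradient image of a smooth entire solution is a plane or a half-plane. From \cite{ACG,GHM,GJM} we borrow the plan of opening a singularity into a boundary curve and solving a Cauchy problem along it. The new point is that no other singularities exist. It rests on an a priori bound for the curvature of the asymptotic curves.

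After the preliminaries, we prove this bound in Section 3 and use it to describe the asymptotic net. Section 4 contains the local classification and Section 5 its consequences for (\ref{MA}). The global theorem is in Section 6.

\section{Preliminaries}

Let $k>0$ be smooth on $\mathcal O\times\Sp^2$, where $\mathcal O\subset\R^3$ is a neighborhood of the origin. We consider immersions $\psi$ with unit normal $N$ and Gauss curvature
\begin{equation}\label{K}
K=-k(\psi,N)^2 .
\end{equation}
An \emph{embedded isolated singularity} is a continuous injective map $\psi:\overline D\to\mathcal O$ of the closed unit disc, with $\psi(0)=0$, which is a smooth immersion satisfying (\ref{K}) away from $0$. We orient $D$ by $N$.

By the Beltrami--Enneper theorem, the unit asymptotic directions can be labelled so that $dN(E_1)=kF_1$ and $dN(E_2)=-kF_2$, where $F_i=N\times E_i$. We require
\[
E_2=\cos\omega\,E_1+\sin\omega\,F_1,\qquad 0<\omega<\pi,
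\]
which determines $(E_1,E_2)$ up to a common sign. The integral curves of $E_1$ and $E_2$ form the first and the second \emph{family}. In asymptotic parameters $(u,v)$, with $\psi_u$ parallel to $E_1$,
\begin{equation}\label{lel}
N_u=k\,N\times\psi_u,\qquad N_v=-k\,N\times\psi_v .
\end{equation}
Cross differentiation and $\la\psi_{uv},N\ra=-\la\psi_v,N_u\ra$ give
\begin{equation}\label{sys}
\begin{aligned}
\psi_{uv}&=-\tfrac1{2k}(k_v\psi_u+k_u\psi_v)-k\la N,\psi_u\times\psi_v\ra N,\\
N_{uv}&=\tfrac12N\times(k_v\psi_u-k_u\psi_v)+k^2\la\psi_u,\psi_v\ra N .
\end{aligned}
\end{equation}
Here $k_u,k_v$ are derivatives of $k(\psi,N)$. With $a_i=\frac12E_i(\log k)$, the first equation yields
\begin{equation}\label{frame}
\begin{aligned}
D_{E_2}E_1&=-\sin\omega\,(a_1F_1+kN),& E_2\log|\psi_u|&=-a_2-a_1\cos\omega,\\
D_{E_1}E_2&=\sin\omega\,(a_2F_2-kN),& E_1\log|\psi_v|&=-a_1-a_2\cos\omega,
\end{aligned}
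\end{equation}
and so
\begin{equation}\label{bra}
[E_1,E_2]=-(a_2+a_1\cos\omega)E_1+(a_1+a_2\cos\omega)E_2 .
\end{equation}
The curvatures $c_i$ of the asymptotic curves are defined by $D_{E_i}E_i=c_iF_i$. The connection form $\sigma=\la dE_1,F_1\ra$ satisfies $\sigma+d\omega=\la dE_2,F_2\ra$ and $d\sigma(E_1,E_2)=k^2\sin\omega$. These identities read
\begin{gather}
E_1\omega=a_2\sin\omega-c_1,\qquad E_2\omega=a_1\sin\omega+c_2,\label{om}\\
E_2c_1=(a_2+2a_1\cos\omega)\,c_1+(a_1^2-k^2-E_1a_1)\sin\omega .\label{curv}
\end{gather}

For a graph $z=f(x)$ with upward normal and $p=\nabla f$, equation (\ref{K}) is (\ref{MA}) with $\varphi=(1+|p|^2)k$. Put $J(x_1,x_2)=(x_2,-x_1)$. Then (\ref{lel}) and (\ref{sys}) become
\begin{gather}
p_u=\varphi Jx_u,\quad p_v=-\varphi Jx_v,\quad z_u=\la p,x_u\ra,\quad z_v=\la p,x_v\ra,\label{char}\\
x_{uv}=-\frac{\varphi_vx_u+\varphi_ux_v}{2\varphi},\quad
p_{uv}=\frac{J(\varphi_vx_u-\varphi_ux_v)}2,\quad
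z_{uv}=\la p,x_{uv}\ra+\la p_v,x_u\ra .\label{sys2}
\end{gather}
Conversely, (\ref{sys2}) gives $(p_u-\varphi Jx_u)_v=(p_v+\varphi Jx_v)_u=0$. Once these two expressions vanish, it also gives $(z_u-\la p,x_u\ra)_v=(z_v-\la p,x_v\ra)_u=0$. So (\ref{char}) propagates from initial data, and defines a solution of (\ref{MA}) wherever $x$ is a local diffeomorphism.

Let $\theta_1,\theta_2$ be the polar angles of $x_u,x_v$ and let $\theta=\theta_2-\theta_1$. Then
\begin{equation}\label{ang}
\partial_v\theta_1=-\frac{\varphi_u|x_v|}{2\varphi|x_u|}\sin\theta,\qquad
\partial_u\theta_2=\frac{\varphi_v|x_u|}{2\varphi|x_v|}\sin\theta,
\end{equation}
and by (\ref{char}) the operator norm of the Hessian is
\begin{equation}\label{hess}
|D^2f|=\varphi\max\{|\tan(\theta/2)|,|\cot(\theta/2)|\}.
\end{equation}

Now let $\varphi$ be any smooth positive function on an open set $\mathcal U\subset\R^5$. A solution of (\ref{MA}) on a punctured disc is \emph{tame} if, near the puncture, $(x,f,\nabla f)$ stays in a compact subset of $\mathcal U$. Then $f$ has a Lipschitz extension, and we normalize $f(0)=0$. Its graph is an embedded isolated singularity for any $k$ which agrees with $\varphi/(1+|p|^2)$ near that compact set.

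The systems (\ref{sys}) and (\ref{sys2}) have the form $X_{uv}=\mathcal B(X)(X_u,X_v)$ with $\mathcal B(X)$ bilinear, so they are invariant under separate changes of $u$ and $v$. We use these classical consequences of Picard iteration (see \cite[Chapter 4]{Ga}).
\begin{itemize}
\item \emph{Goursat problem.} Two sufficiently short smooth arcs $X(u,0)$, $u\in I$, and $X(0,v)$, $v\in I'$, with a common value $X(0,0)$, extend to a smooth solution on $I\times I'$. The admissible length is locally uniform in $X(0,0)$. Two Lipschitz solutions on a closed rectangle, smooth in its interior, coincide if they agree on two adjacent sides.
\item \emph{Cauchy problem.} Smooth compatible values of $X,X_u,X_v$ on $u+v=0$ extend to a unique smooth solution near that line.
\end{itemize}
In both problems, analytic coefficients and data give analytic solutions.

\section{The asymptotic curves near a singularity}

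Fix an embedded isolated singularity $\psi$. Constants $C$ may depend on $\psi$, but not on the distance to the puncture. Replacing $(\psi,N)$ by $(-\psi,N)$ exchanges the two families and preserves the form of (\ref{K}). So whatever we prove for one family holds for the other.

We want to integrate (\ref{curv}) along curves whose length is not yet controlled. The next lemma makes this possible.

\begin{lem}\label{lyap}
Let $Q$ be a closed manifold, $E,F:Q\to\R^m$ smooth orthonormal maps, and $y:\R^m\times Q\to\R^m$ the projection. Let $V,W$ be smooth vector fields near $\{y=0\}$ with
\[
Vy=E,\qquad VE=0,\qquad Wy=F .
\]
There are $r_0>0$ and a smooth function $\Phi$ on $\{|y|\le r_0\}$, vanishing on $\{y=0\}$, with the following property. If a curve $q(s)$ in $\{|y|\le r_0\}$ satisfies $q'=\cos\omega\,V+\sin\omega\,W$ with $0<\omega(s)<\pi$, then
\[
(\Phi\circ q)'\ge\tfrac12\sin\omega,\qquad \int\sin\omega\,ds\le C,\qquad
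\Big|\int b(q)\cos\omega\,ds\Big|\le C_b
\]
for every smooth function $b$. The constants do not depend on the curve.
\end{lem}

\begin{proof}
The function $t=\la y,E\ra$ satisfies $Vt=1$. The orbits of $V$ project to straight lines, and $|y|$ decreases when we follow them towards $\{t=0\}$. So, for small $r_0$, the equation $V\Psi=b$ has a smooth solution on $\{|y|\le r_0\}$ with any smooth values on $\{t=0\}$.

Let $V\Phi=0$ with $\Phi=\la y,F\ra$ on $\{t=0\}$. Since $V\la y,F\ra=O(|y|)$, we have $\Phi=\la y,F\ra+O(|y|^2)$. Thus $W\Phi=1$ on $\{y=0\}$, and $W\Phi\ge1/2$ after decreasing $r_0$. This gives the first two estimates. For the third, solve $V\Psi=b$ and write $b\cos\omega=(\Psi\circ q)'-\sin\omega\,W\Psi$.
\end{proof}

\begin{prop}\label{bound}
The curvatures $c_1,c_2$ are bounded near the puncture.
\end{prop}

\begin{proof}
Let $Q$ be the manifold of orthonormal pairs $(N,E)$ in $\R^3$ and let $F=N\times E$. Note that $a_1=dk(E_1,kF_1)/2k$ is a smooth function of $q=(\psi,N,E_1)$. By (\ref{frame}), along an integral curve of $E_2$ we have $q'=\cos\omega\,V+\sin\omega\,W$ with
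\[
V=(E,\,-kF,\,0),\qquad W=(F,\,kE,\,-a_1F-kN).
\]
Apply Lemma \ref{lyap}, with $r_0<\min_{\partial D}|\psi|$.

From a point with $0<|\psi|<r_0$, follow $E_2$ forwards if $\Phi\ge0$ and backwards otherwise. Then $|\Phi|$ increases strictly, so the curve stays away from the puncture. If it never reached $|\psi|=r_0$, it would run for infinite time in a compact set where $\sin\omega$ has a positive lower bound. This is impossible. So every such point is joined to the compact set $\{|\psi|=r_0\}$ by an arc of the second family.

On this arc let $G$ be the primitive of $a_2+2a_1\cos\omega$ which vanishes at the outer end. It is uniformly bounded, by Lemma \ref{lyap} and because $2a_2=E_2\log k$. Since $|E_1a_1|\le C(1+|c_1|)$, equation (\ref{curv}) shows that $w=c_1e^{-G}$ satisfies $|w'|\le C\sin\omega\,(1+|w|)$. Gronwall's inequality and $\int\sin\omega\le C$ finish the proof.
\end{proof}

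Let $M$ be such a bound, and fix a small regular value $r$ of $|\psi|$ with $Mr<1/100$. For a regular value $\rho\le r$, let $\Sigma_\rho$ be the component of $\{|\psi|<\rho\}$ containing $0$. As $K<0$, the function $|\psi|$ has no interior local maximum. Hence $\Sigma_\rho$ is bounded by a single smooth Jordan curve $\Gamma_\rho$, which we orient as a boundary. Put $\Gamma=\Gamma_r$.

A \emph{leaf} is a maximal curve of the first family in $\Sigma_r\setminus\{0\}$. In arclength, $(|\psi|^2/2)''\ge1-Mr$ along it. So a leaf has length less than $3r$, its tangent turns by less than $3/100$, and it is transverse to $\Gamma$ where it ends on $\Gamma$. It is either a \emph{chord}, with both ends on $\Gamma$, or a \emph{ray}, along which $|\psi|$ increases from $0$ to $r$. Let $\A\subset\Gamma$ be the set of outer ends of the rays.

By (\ref{frame}), (\ref{om}) and Proposition \ref{bound}, the map $Y=(N,E_1,\omega)$ has bounded derivatives along $E_1$ and $E_2$. On the ray ending at $\zeta\in\A$, with $E_1$ pointing outwards, $Y$ therefore has a limit at the puncture. We denote it by
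\[
Y_0(\zeta)=(\nu(\zeta),e(\zeta),\omega_0(\zeta)).
\]
Uniformly on the rays, $\psi=|\psi|\,e+O(|\psi|^2)$. We write $\eta=\psi/|\psi|$. The components of $\Gamma\setminus\A$ are called \emph{gaps}, and those of the interior of $\A$ are called \emph{fans}.

\begin{lem}\label{gaps}
\begin{enumerate}
\item[(i)] Let $P_n\to0$ lie on leaves with ends $\zeta_n\to\zeta$ on $\Gamma$, and let $E_1$ point towards $\zeta_n$. Then $\zeta\in\A$ and $Y(P_n)\to Y_0(\zeta)$. In particular, $\A$ is closed and non-empty, $Y_0$ is continuous, and $\nu(\A)$ is the set of limit normals at the puncture.
\item[(ii)] There are finitely many gaps. At the two ends of a gap, $\nu$ and $\omega_0$ take equal values and $e$ takes opposite values.
\item[(iii)] Both ends of a chord lie in one gap. On the chords of a given gap, as one approaches the puncture, $N$ tends to the value $\nu$ in (ii), and $\eta$ approaches a fixed half great circle of $\nu^\perp$ joining the two values of $e$.
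\end{enumerate}
\end{lem}

\begin{proof}
(i) For large $n$, the angle between $E_1(\zeta_n)$ and $\psi(\zeta_n)$ is less than $1/10$. So a leaf enters $\Sigma_r$ transversally at $\zeta$. If it were a chord, the nearby leaves would stay away from the puncture. Hence it is a ray. Any point $Z$ on it is a limit of points $Z_n$ on the given leaves, and the arc from $Z_n$ to $P_n$ has length at most $2|\psi(Z_n)-\psi(P_n)|$. Thus $\limsup|Y(P_n)-Y(Z)|\le C|\psi(Z)|$, and we let $Z\to0$.

(ii) A chord cuts off from $\Sigma_r$ a disc not containing the puncture, and no ray enters this disc. So its ends lie in one gap. Let $\zeta_n$ tend, inside a gap, to an end $\zeta_-$. The chords from $\zeta_n$ contain points $P_n\to0$. By (i), any limit of their other ends is an end of the same gap, at which $Y_0=(\nu,-e,\omega_0)(\zeta_-)$. So this is the other end of the gap. Finiteness follows from the uniform continuity of $e$.

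(iii) Let $v$ be a parameter on $\Gamma$ with $v(\zeta_-)=0$ and $v>0$ in the gap. By (i) and (ii), a chord of this gap which passes near the puncture has one end at a small $v>0$. Let $t$ be arclength from that end, and now take $E_1=\partial_t$. Write $\partial_v=\lambda E_1+\mu E_2$. By (\ref{bra}),
\[
\lambda_t=(a_2+a_1\cos\omega)\mu,\qquad \mu_t=-(a_1+a_2\cos\omega)\mu .
\]
So $\lambda,\mu$ are bounded and $\mu$ has a fixed sign.

The point $\psi_*(v)$ of the chord nearest to the origin is given by $\la\psi,E_1\ra=0$. By the implicit function theorem, its coordinate $t=T(v)$ has bounded derivative. Differentiating $\la\psi_*,E_1\ra=0$, we find
\[
\psi_*'=\mu\sin\omega\,F_1+O(|\psi_*|),\qquad \psi_*(0^+)=0 .
\]
Put $m(v)=\int_0^v\mu\sin\omega$, the integrand being evaluated at $t=T$. Since $|m|$ increases, Gronwall's inequality gives $|\psi_*|\le2|m|$ for small $v$. Hence, by (i), $\psi_*=-m\,(\nu\times e+o(1))$, with $\nu,e$ taken at $\zeta_-$. At the points of these chords near the puncture,
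\[
\psi=-m(v)\,(\nu\times e+o(1))-(t-T(v))\,(e+o(1)).
\]
As $m$ has a fixed sign, (iii) follows.
\end{proof}

\begin{lem}\label{fans}
Let $\zeta$ be a point of a fan. Then $\omega_0(\zeta)\in\{0,\pi\}$. The initial parts of the rays near $\zeta$ have asymptotic parameters $(u,v)$, with $u+v>0$, in which $(\psi,N)$ extends smoothly across $u+v=0$, and
\begin{equation}\label{base}
\psi=0,\qquad \psi_u=\psi_v\neq0\qquad\text{on }u+v=0 .
\end{equation}
The extension is analytic if $k$ and the surface are. On a fan, $Y_0$ is smooth and Lipschitz, $e$ is not constant on any interval, and for the orientation of $\Gamma$
\begin{equation}\label{nue}
e'=h\,\nu\times e,\qquad \nu'=g\,\nu\times e,\qquad g\cos\omega_0<0,
\end{equation}
with smooth functions $h$ and $g$.
\end{lem}

\begin{proof}
On the rays of the fan use the coordinates $\rho=|\psi|$ and $v$, the positive arclength parameter of the outer end. Write $\partial_v=\lambda E_1+\mu E_2$. By (\ref{frame}), $\mu=1/E_2v$ lies between two positive constants. Also $\lambda$ is bounded, since $E_1\rho\ge1/2$. So $Y$ is Lipschitz in $(\rho,v)$, and $Y_0$ is Lipschitz.

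We have $\la\partial_v\psi,F_1\ra=\mu\sin\omega$. If $\sin\omega_0(\zeta)>0$, then $\la\partial_v\psi,(\nu\times e)(\zeta)\ra$ has a positive lower bound near $(0,v(\zeta))$. This contradicts $|\psi|=\rho\to0$. So $\omega_0\in\{0,\pi\}$ on the fan, and $E_2\rho\to\pm1$ as $\rho\to0$. For small $\rho$, the curves of the second family are then graphs $v=v(\rho)$, with slopes of one sign and $1/C\le|dv/d\rho|\le C$.

Hence we can choose $P=(\rho_1,v_1)$, as near to $(0,v(\zeta))$ as we wish, so that its two inward asymptotic arcs reach $\rho=0$ at values $v_1,v_2$ on opposite sides of $v(\zeta)$. These arcs enclose a triangle with base on $\rho=0$. From each point of the triangle, the outward curve of the second family reaches the side $v=v_1$. Let $u$ be the value of $\rho$ where it does so.

By (\ref{frame}), $1/C\le E_1u\le C$. So $u$ converges uniformly, as $\rho\to0$, to a continuous function $u^*(v)$. For $v$ strictly between $v_1$ and $v_2$ we have $|v-v_1|/C\le u^*(v)<\rho_1$. In the parameters $(u,v)$ the triangle is $\{u^*(v)<u\le\rho_1\}$, and by the definition of $u$ it is a union of rectangles with vertex $P$. Therefore $(\psi,N)$ agrees there with the solution of the Goursat problem for (\ref{sys}) with data on the two half-open arcs from $P$. This solution is smooth, or analytic, around each point $(u^*(v),v)$ of the open base.

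At these points $\psi=0$, and $\psi_u,\psi_v\ne0$ by the bounds on $E_1u$ and $E_2v$. By the implicit function theorem $u^*$ is smooth, and $\psi_u\,(u^*)'+\psi_v=0$. So $-u^*(v)$ can replace $v$ as a parameter, which gives (\ref{base}).

On the base, $\psi_u=|\psi_u|e$ and $E_2=\cos\omega_0\,e$. As $\mu>0$, the new parameter $v$ is positively oriented exactly when $\omega_0=0$. By (\ref{lel}), $d\nu/dv=N_v-N_u=-2k|\psi_u|\,\nu\times e$. Together with $\la e',\nu\ra=-\la e,\nu'\ra=0$, this proves (\ref{nue}).

Finally, suppose that $e=e_0$ on an interval. Then $U_1=e_0\times\psi_u$ and $U_2=e_0\times\psi_v$ vanish on a piece of the base. By (\ref{sys}), $|\partial_vU_1|=|\partial_uU_2|\le C(|U_1|+|U_2|)$. So both vanish on a small triangle over that piece, although $\psi$ is an immersion there.
\end{proof}

\section{The classification of isolated singularities}

We now use embeddedness to decide which sequences of fans and gaps can occur. A convex curve is called \emph{strictly convex} if it contains no segment.

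\begin{teo}\label{main}
The limit normals at an embedded isolated singularity lie in an open hemisphere. Take the center of any such hemisphere as the vertical direction. Then, near the origin, the surface is the graph of a Lipschitz function $f$, and exactly one of the following holds.
\begin{enumerate}
\item[(R)] \emph{Removable.} $f$ is smooth at $0$.
\item[(T)] \emph{Tangential.} $f$ is $C^1$. There is a topological chart $(u,v)$ centered at $0$, asymptotic away from $0$, in which $(x,f,\nabla f)$ is smooth, and $x_u(0),x_v(0)$ are non-zero and parallel.
\item[(C)] \emph{Conical.} The limits of $\nabla f$ at $0$ form a smooth regular strictly convex Jordan curve $\gamma$, and
\[
f(x)=\max_{p\in\gamma}\la p,x\ra+O(|x|^2)\qquad\text{or}\qquad f(x)=\min_{p\in\gamma}\la p,x\ra+O(|x|^2).
\]
\end{enumerate}
In cases (T) and (C), $|D^2f|\to\infty$ as $x\to0$. If $k$ and the punctured surface are analytic, then $\gamma$ and the parametrization in (T) can be taken analytic.
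\end{teo}

\begin{proof}
\emph{Step 1: the hemisphere.} Without fans, $\nu$ is constant by Lemma \ref{gaps}. In general $\nu$ traces a closed curve of finite length $L$. If there is a fan, then $\omega_0$ is constant on $\A$ by Lemmas \ref{gaps} and \ref{fans}. So $g$ has the same sign on all fans. We claim that $L\le2\pi$.

By Lemma \ref{gaps}, $\la\eta,N\ra\to0$ at the puncture. Thus all small $\rho$ are regular values. Since $\psi$ is injective, $\eta(\Gamma_\rho)$ is a \emph{simple} closed curve in $\Sp^2$. Its tangent has the direction of $N\times\eta$, and its unit normal $n$ that of $N-\la N,\eta\ra\eta$. Let $\Lambda_\rho=(\eta,n)$ be the resulting curve in the unit tangent bundle of $\Sp^2$, and let $\tau=\la dn,\eta\times n\ra$ be the connection form of this bundle. By the Gauss--Bonnet theorem, $|\int_{\Lambda_\rho}\tau|<2\pi$.

Let $\Lambda_0$ be the closed Lipschitz curve which equals $(e,\nu)$ on $\A$ and, on each gap, runs along the half circle of Lemma \ref{gaps} with $n=\nu$ constant. By (\ref{nue}), $|\int_{\Lambda_0}\tau|=|\int g|=L$. The curve $\Gamma_\rho$ meets each ray once, in the cyclic order of $\Gamma$. On the rays $(\eta,n)\to(e,\nu)$ uniformly. Each remaining arc of $\Lambda_\rho$ lies in a thin contractible neighborhood of the corresponding arc of $\Lambda_0$. So, as $\rho\to0$, the curve $\Lambda_\rho$ is homotopic to $\Lambda_0$ within arbitrarily small neighborhoods of $\Lambda_0$.

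Choose $o\in\Sp^2$ outside the projection of $\Lambda_0$, which is a compact null set. Over $\Sp^2\setminus\{o\}$ we can write $\tau=d\phi+\eta^*\sigma_0$, where $\phi$ is an angle on the fibers and $d\sigma_0=-dA$. The integral of $d\phi$ is a homotopy invariant. The integral of $\eta^*\sigma_0$ on $\Lambda_\rho$ equals $-\int w_\rho\,dA$, where $w_\rho$ is the winding number of the projected curve in $\Sp^2\setminus\{o\}$. Since $|w_\rho|\le1$ and $w_\rho\to w_0$ almost everywhere, $\int_{\Lambda_\rho}\tau\to\int_{\Lambda_0}\tau$. The claim follows.

If $L>0$, we conclude as in \cite{H}. Let $P_1,P_2$ divide $\nu$ into two arcs of equal length. No subarc of $\nu$ is geodesic, because its unit normal $e$ is not constant on any interval. So each point $X$ of $\nu$ satisfies $d(P_1,X)+d(X,P_2)<L/2\le\pi$, and therefore $\la X,P_1+P_2\ra>0$.

\emph{Step 2: the graph.} After a rotation, $N_3$ has a positive lower bound near the puncture. Then $\eta$ stays away from the poles. The derivative of its longitude along $\Gamma_\rho$ has the sign of $N_3-\la N,\eta\ra\eta_3$, which is positive for small $\rho$. As $\eta(\Gamma_\rho)$ is simple, the longitude increases by exactly $2\pi$. So the horizontal projection is an orientation preserving local diffeomorphism off the puncture, and it maps each small $\Gamma_\rho$ bijectively onto a star-shaped curve. Counting preimages by winding numbers, we see that the surface is a graph near the origin. Its gradient is bounded.

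\emph{Step 3: fans and gaps do not coexist.} In the limit $\rho\to0$, the longitude along $\Lambda_0$ is non-decreasing on the fans and has total increment $2\pi$. Each gap contributes $\pi$. On a fan its derivative is $h\nu_3/(1-e_3^2)$, so it increases strictly. There remain three possibilities: $\A=\Gamma$, one gap and one fan, or two gaps and no fan.

On a fan, the limit gradient $\gamma=-(\nu_1,\nu_2)/\nu_3$ is a regular curve. As $\la e,\nu\ra=\la e,\nu'\ra=0$, the horizontal part $\bar e$ of $e$ satisfies
\[
\la\gamma',\bar e\ra=0,\qquad e_3=\la\gamma,\bar e\ra .
\]
With one gap, the tangent of $\gamma$ would turn strictly monotonically by exactly $\pi$. Such an arc cannot close up, contrary to Lemma \ref{gaps}(ii).

If $\A=\Gamma$, the tangent turns strictly monotonically by $2\pi$. So $\gamma$ is a strictly convex Jordan curve, and $\bar e$ is everywhere an outer normal or everywhere an inner normal. Now $\psi=|\psi|e+O(|\psi|^2)$ gives (C).

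\emph{Step 4: two gaps.} Here $N$ has a limit, so $f$ is $C^1$. Step 3 applied to the second family shows that it also has two gaps and no fan. By Lemma \ref{gaps}, $E_1$ and $E_2$ project to continuous non-vanishing vector fields on a full neighborhood of $0\in\R^2$. They are uniquely integrable, since each has exactly one incoming and one outgoing ray. Hence they have continuous flow boxes around $0$. We take the box of $E_2$ inside that of $E_1$.

Let $v$ and $u$ be the transverse coordinates of the boxes of $E_1$ and $E_2$, vanishing at $0$. Away from $0$, the field $E_2$ points strictly to the left of $E_1$. So $v$ is strictly monotone on each curve $u=\text{const}$, including the one through $0$. Thus $(u,v)$ is injective, and it is a chart by invariance of domain.

Take a small coordinate rectangle around $0$, and reparametrize $u,v$ by arclength on its lower and left sides. Let $X$ solve the Goursat problem for (\ref{sys}) with the values of $(\psi,N)$ on these two sides. Every point of $\{u<0\}\cup\{v<0\}\cup\{u,v>0\}$ is joined to those sides by asymptotic arcs which avoid $0$. So $(\psi,N)$ is a smooth solution on that set, and its first derivatives are bounded by (\ref{frame}). Uniqueness gives $(\psi,N)=X$ on $\{u<0\}\cup\{v<0\}$, hence on its closure, and then on the last quadrant. By (\ref{frame}) again, $\psi_u$ and $\psi_v$ do not vanish at $0$. We get (R) if they are independent there, and (T) otherwise.

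In cases (T) and (C), $\sin\theta\to0$ at the puncture, so $|D^2f|\to\infty$ by (\ref{hess}). Analyticity comes from the Goursat problems used in Lemma \ref{fans} and in Step 4.
\end{proof}

Conversely, these singularities can be prescribed. Put $\mathcal H=\{p:(0,0,p)\in\mathcal U\}$, and identify two tame solutions of (\ref{MA}) if they agree near $0$.

\begin{teo}\label{moduli}
\begin{enumerate}
\item[(a)] Given a smooth regular strictly convex Jordan curve $\gamma\subset\mathcal H$ and a choice of $\max$ or $\min$ in (C), there is exactly one conical singularity with these data.
\item[(b)] A tangential singularity is determined by $p_0=\nabla f(0)\in\mathcal H$ and the ordered pair of plane arcs $x(u,0)$, $x(0,v)$. Rotate the axes so that their common tangent is horizontal. Every $p_0\in\mathcal H$ occurs together with every pair of smooth arcs
\begin{equation}\label{arcs}
x_2=a\,x_1^m+O(x_1^{m+1}),\quad x_2=b\,x_1^n+O(x_1^{n+1}),\qquad m,n\ge3\text{ odd},\quad ab<0 .
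\end{equation}
\item[(c)] If $\varphi$ is analytic, the non-removable singularities of tame analytic solutions correspond bijectively to the analytic data in (a) and in (\ref{arcs}), the latter together with $p_0$.
\end{enumerate}
\end{teo}

\begin{proof}
(a) By (\ref{base}) and (\ref{char}), a conical singularity has the following Cauchy data at $(u,v)=(-s,s)$:
\[
\begin{gathered}
x=0,\qquad z=0,\qquad p=\gamma(s),\\
x_u=x_v=w:=\frac{J\gamma'}{2\varphi},\qquad z_u=z_v=\la\gamma,w\ra,\qquad p_v=-p_u=\frac{\gamma'}2 .
\end{gathered}
\]
The orientation of $\gamma$ decides whether $w$ is an outer or an inner normal, so it encodes the choice of $\max$ or $\min$. An increasing change $s\mapsto\chi(s)$ is induced by $(u,v)\mapsto(-\chi(-u),\chi(v))$. Uniqueness for the Cauchy problem therefore gives uniqueness of the singularity.

For existence, solve (\ref{sys2}) with these periodic data on a strip $|u+v|<\varepsilon$. On the base $\theta_1=\theta_2=\vartheta(s)$, a strictly monotone function. For $u+v>0$, put $\delta=\vartheta(v)-\vartheta(-u)$. Let $\Theta$ be the maximum of $|\theta|$ on the characteristic triangle between $(u,v)$ and the base. By (\ref{ang}), $|\theta-\delta|\le C\varepsilon\Theta$ throughout this triangle, and $|\delta|$ is largest at its vertex. For small $\varepsilon$ we obtain $\Theta\le2|\delta(u,v)|$, and then $|\theta-\delta|\le|\delta|/2$ at $(u,v)$. Hence $0<|\theta|<\pi$, and $x$ is a local diffeomorphism for $0<u+v<\varepsilon$.

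Moreover, $x=(u+v)\,w(v)+O((u+v)^2)$, and $w$ winds once around $0$. So every small $x\neq0$ has exactly one preimage modulo the period. This gives the required graph.

(b) The arcs and $p_0$ determine $(x,z,p)$ on both axes, through the ordinary differential equations (\ref{char}). So they determine the solution of the Goursat problem for (\ref{sys2}).

Now start with any two tangent arcs, parametrized by $x_1$, and solve this problem. It yields a tangential singularity exactly when the zero of $\theta$ at $(0,0)$ is isolated. Necessity is clear. For sufficiency, use $(x_1,v)$ as coordinates. Then $\partial x_2/\partial v$ has one sign and vanishes only at the origin, so $x$ is a homeomorphism onto a neighborhood of $0$.

Put $A(u)=\theta_1(u,0)$ and $B(v)=\theta_2(0,v)$. Suppose that each vanishes at $0$ to finite order or vanishes identically. Then $|A|$ and $|B|$ are monotone on each side of $0$. The estimate in (a), applied to the rectangle with opposite vertices $(0,0)$ and $(u,v)$, gives
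\[
\theta(u,v)=B(v)-A(u)+o(|A(u)|+|B(v)|).
\]
So the zero is isolated if and only if $-A(u)$ and $B(v)$ have one and the same strict sign for small $u,v\neq0$. This is condition (\ref{arcs}).

(c) Analytic solutions have analytic data by Theorem \ref{main}, whose proof uses analyticity of $k$ only near the closure of the image of $(\psi,N)$. Analytic data give analytic solutions. Finally, the last criterion in (b) applies to all analytic arcs.
\end{proof}

\begin{remark}
The curvature of $\gamma$ may vanish, which is impossible in the elliptic case \cite{GJM}. For smooth arcs with infinite order contact with their tangent, our criterion in (b) is only implicit: $\theta$ must have an isolated zero.
\end{remark}

\begin{remark}
Theorem \ref{main} excludes isolated monkey saddles. They do occur when the curvature is only required to satisfy $K\le-1$ \cite{R3}. They also occur for $K=-1$ if second derivatives may jump along curves \cite{SV}.
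\end{remark}

\section{Some consequences}

Theorem \ref{main} applies to every tame solution of (\ref{MA}), in its given coordinates. For the prescribed Hessian equation no bound on $f$ or $\nabla f$ has to be assumed.

\begin{teo}\label{tame}
Let $\varphi=\varphi(x)$ be smooth and positive on a disc centered at $0$. Every smooth solution of $\det D^2f=-\varphi(x)^2$ on the punctured disc is tame. Hence it is of type (R), (T) or (C).
\end{teo}

\begin{proof}
Put $E=x_u/|x_u|$ and $F=-JE$, with orientations chosen so that $0<\theta<\pi$. Parametrize the curves of the second family by plane arclength. By (\ref{ang}), $q=(x,E)$ satisfies $q'=\cos\theta\,V+\sin\theta\,W$ along them, where
\[
V=(E,0),\qquad W=\big(F,\,-\tfrac12\la\nabla\log\varphi,E\ra F\big).
\]
So Lemma \ref{lyap} applies with $Q=\Sp^1$. As in Proposition \ref{bound}, every point near $0$ is joined to the circle $|x|=r_0$ by such a curve. Along it $p'=\varphi(x)(\cos\theta\,F-\sin\theta\,E)$, by (\ref{char}). Lemma \ref{lyap} bounds the integral of this expression. Thus $\nabla f$ is bounded, and so is $f$.
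\end{proof}

\begin{cor}\label{rem}
A tame solution of (\ref{MA}) extends smoothly to the puncture if any one of the following holds near $0$:
\[
\liminf_{x\to0}|D^2f|<\infty,\qquad D^2f\in L^2,\qquad \nabla f=p_0+o(|x|^{1/3})\ \text{ for some }p_0 .
\]
\end{cor}

\begin{proof}
The first condition is covered by Theorem \ref{main}. In cases (T) and (C), orient $u,v$ so that $\theta=0$ at the singularity. By (\ref{hess}), $\int|D^2f|^2dx$ is comparable to $\iint|\theta|^{-1}du\,dv$. In case (C), $\theta=O(u+v)$. In case (T), $\theta$ has an extremum at $0$, so $\theta=O(u^2+v^2)$. Both integrals diverge.

The third condition clearly excludes (C). In case (T), parametrize the curve $x_1=0$ by $v$. Along it $x_2=O(v^3)$, whereas $dp/dv=-2\varphi Jx_v\ne0$ at $v=0$.
\end{proof}

\begin{eje}
The exponents are sharp. For $\varphi=1$ take (compare \cite{M2,MM})
\[
x=(u+v,\;v^3-u^3),\qquad \nabla f=(-u^3-v^3,\;v-u).
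\]
This is a tangential singularity with $\theta$ comparable to $u^2+v^2$. So $D^2f\in L^q$ near $0$ for all $q<2$. Also $\nabla f=O(|x|^{1/3})$, because $|v-u|^3\le4|x_2|$.
\end{eje}

\section{Entire indefinite improper affine spheres}

From now on $\varphi=1$. Consider four smooth non-decreasing functions $A_1(u)$, $A_2(u)$, $B_1(v)$, $B_2(v)$ on $\R$, normalized by $A_1+A_2=u$ and $B_1+B_2=v$. Set
\begin{equation}\label{rep}
x=(A_1+B_1,\;B_2-A_2),\qquad \nabla f=(-A_2-B_2,\;B_1-A_1).
\end{equation}
We call the four functions \emph{admissible} if each of $x_1,x_2$ is unbounded above and below, and the Jacobian
\[
\Delta=A_1'B_2'+A_2'B_1'
\]
has at most isolated zeros.

\begin{teo}\label{global}
Let $S\subset\R^2$ be closed and discrete, possibly empty, and let $f$ be a smooth solution of $\det D^2f=-1$ on $\R^2\setminus S$. Then $f$ extends to a $C^1$ function on $\R^2$. After an affine change of variables with determinant $\pm1$, either $f=x_1x_2+g(x_1)$ with $g$ smooth, or $f$ is given by (\ref{rep}) for admissible functions.

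Conversely, for any admissible functions, $x$ is a homeomorphism of $\R^2$ and (\ref{rep}) defines such a solution. Its non-removable singularities are the images of the zeros of $\Delta$.
\end{teo}

\begin{proof}
We may assume that no point of $S$ is removable. By Theorem \ref{tame}, each one is tangential or conical.

\emph{Step 1: there are no cone points.} Suppose that $0$ is conical. The Cauchy problem in Theorem \ref{moduli}(a) has the explicit solution
\begin{equation}\label{cone}
x=\tfrac12J\big(\gamma(v)-\gamma(-u)\big),\qquad p=\tfrac12\big(\gamma(v)+\gamma(-u)\big).
\end{equation}
For $u+v>0$, let $\delta(u,v)>0$ be the total turning of $\gamma$ on $[-u,v]$. It increases strictly in $u$ and in $v$, and it equals $|\theta|$. Let $\delta_0\in(0,\pi]$ be maximal such that $x\notin S$ and $\nabla f(x)=p$ on $\{0<\delta<\delta_0\}$.

Assume $\delta_0<\pi$, and take $(u_0,v_0)$ with $\delta=\delta_0$. By (\ref{hess}), $D^2f$ is bounded along a sequence tending to $x_0=x(u_0,v_0)$. So $x_0\notin S$ by Corollary \ref{rem}. The maps $\nabla f\pm Jx$ have rank one. Hence they send a small neighborhood of $x_0$ onto embedded arcs $C_\pm$, and together they identify it with an open subset of $C_+\times C_-$.

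In (\ref{cone}) we have $p+Jx=\gamma(-u)$ and $p-Jx=\gamma(v)$. Fixing $v$ slightly below $v_0$, we see that $\gamma(-u)\in C_+$ for all $u$ near $u_0$. Likewise $\gamma(v)\in C_-$ for all $v$ near $v_0$. Thus $\nabla f(x)=p$ on a full neighborhood of $(u_0,v_0)$. By compactness modulo the period of $\gamma$, this contradicts the maximality of $\delta_0$.

So $\delta_0=\pi$, and (\ref{hess}) shows that $x(\{\delta=\pi\})\subset S$. This set is connected and symmetric about $0$, and it does not contain $0$. That is impossible, since $S$ is discrete.

\emph{Step 2: global parameters.} Now $f\in C^1(\R^2)$. By (T) and (\ref{char}), the graph of $\nabla f$ is a smooth surface in $\R^4$, also over $S$, with two smooth transverse asymptotic line fields. It is simply connected, so we can orient these fields and normalize them by $|x_u|=|x_v|=1$. The resulting vector fields commute, because $x_{uv}=0$. They are complete, because the surface is a continuous graph over the whole plane. Their flows therefore give global parameters $(u,v)\in\R^2$, and
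\[
x=\alpha(u)+\beta(v),\qquad \nabla f=J\big(\alpha(u)-\beta(v)\big)
\]
for two unit speed curves $\alpha,\beta$ defined on $\R$.

The function $\det(\alpha',\beta')$ has only isolated zeros, so it does not change sign. Reversing $v$ if necessary, we may assume that the tangent angles satisfy $0\le\theta_2(v)-\theta_1(u)\le\pi$ for all $u,v$.

If one of the angles is constant, a zero of the determinant could not be isolated, so $S=\emptyset$. Rotating that direction to the vertical gives $f_{x_2x_2}=0$ and $f_{x_1x_2}=\pm1$. This is the ruled case.

Otherwise, $m_1=\sup\theta_1$ and $m_2=\sup\theta_2$ satisfy $m_1<m_2<m_1+\pi$, and
\[
m_2-\pi\le\theta_1\le m_1\le\theta_2\le m_2 .
\]
A unimodular linear map takes the directions $m_1,m_2$ to the positive coordinate axes. Then $\alpha=(A_1,-A_2)$ and $\beta=(B_1,B_2)$ with non-decreasing $A_i,B_i$. Both curves have infinite length in both directions, so $A_1+A_2$ and $B_1+B_2$ are parameters ranging over $\R$. We obtain (\ref{rep}), and the functions are admissible because $x$ is onto.

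\emph{Step 3: the converse.} Suppose $x(u,v)=x(u',v')$ for two different pairs. Then $u\ne u'$ and $v\ne v'$, say $u<u'$. If $v<v'$, then $A_1$ and $B_1$ are constant on the corresponding intervals. If $v>v'$, then $A_2$ and $B_2$ are. In both cases $\Delta$ vanishes on a rectangle. So $x$ is injective.

Suppose that $x$ is bounded along a divergent sequence $(u_n,v_n)$. By the normalization, both $|u_n|$ and $|v_n|$ tend to infinity. Along a subsequence their signs are fixed. If the signs agree, $x_1$ tends to its supremum or its infimum, and if they differ, $x_2$ does. This contradicts admissibility. So $x$ is proper, and it is a homeomorphism of $\R^2$.

The right-hand sides of (\ref{rep}) satisfy $p_u=Jx_u$ and $p_v=-Jx_v$. So $\la p,dx\ra$ is closed, and its primitive $f$ solves the equation where $\Delta\neq0$. There
\begin{equation}\label{second}
f_{x_1x_1}=-\frac{2A_2'B_2'}{\Delta},\qquad f_{x_2x_2}=\frac{2A_1'B_1'}{\Delta}.
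\end{equation}
Thus $f_{x_2x_2}-f_{x_1x_1}=2(1-\Delta)/\Delta$, which blows up at every zero of $\Delta$.
\end{proof}

\begin{cor}
In suitable affine coordinates, every non-ruled solution in Theorem \ref{global} is concave in $x_1$ and convex in $x_2$. Every finite subset of $\R^2$ is the exact singular set of some solution.
\end{cor}

\begin{proof}
The first assertion is (\ref{second}). For the second, after a rotation and a shear the points are $(s_j,-t_j)$, with $s_j$ and $t_j$ strictly increasing. Choose a smooth increasing function $g$ with $g(s_j)=t_j$ and with $g'$ vanishing exactly at the $s_j$. Take $(A_1,A_2)=(u,g(u))$ and $(B_1,B_2)=(v,v^3)$. Then $\Delta=3v^2+g'(u)$, and these functions are admissible after reparametrization.
\end{proof}

\begin{thebibliography}{GMM}

\bibitem[ACG]{ACG} J. A. Aledo, R. M. B. Chaves, J. A. G\'alvez, The Cauchy problem for improper affine spheres and the Hessian one equation, \emph{Trans. Amer. Math. Soc.} 359 (2007), 4183--4208.

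\bibitem[B]{B} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie II. Affine Differentialgeometrie}, Springer, 1923.

\bibitem[Br]{Br} D. Brander, Pseudospherical surfaces with singularities, arXiv:1502.04876.

\bibitem[GHM]{GHM} J. A. G\'alvez, L. Hauswirth, P. Mira, Surfaces of constant curvature in $\R^3$ with isolated singularities, \emph{Adv. Math.} 241 (2013), 103--126.

\bibitem[GJM]{GJM} J. A. G\'alvez, A. Jim\'enez, P. Mira, A classification of isolated singularities of elliptic Monge--Amp\`ere equations in dimension two, \emph{Comm. Pure Appl. Math.} 68 (2015), 2085--2107.

\bibitem[GMM]{GMM} J. A. G\'alvez, A. Mart\'{\i}nez, P. Mira, The space of solutions to the Hessian one equation in the finitely punctured plane, \emph{J. Math. Pures Appl.} 84 (2005), 1744--1757.

\bibitem[Ga]{Ga} P. R. Garabedian, \emph{Partial Differential Equations}, Wiley, 1964.

\bibitem[H]{H} R. A. Horn, On Fenchel's theorem, \emph{Amer. Math. Monthly} 78 (1971), 380--381.

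\bibitem[J1]{J1} K. J\"orgens, \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$, \emph{Math. Ann.} 127 (1954), 130--134.

\bibitem[J2]{J2} K. J\"orgens, Harmonische Abbildungen und die Differentialgleichung $rt-s^2=1$, \emph{Math. Ann.} 129 (1955), 330--344.

\bibitem[K]{K} B. E. Kantor, On the problem of the normal image of a complete surface of negative curvature, \emph{Math. USSR-Sb.} 11 (1970), 197--200.

\bibitem[MM]{MM} A. Mart\'{\i}nez, F. Mil\'an, Improper affine spheres and the Hessian one equation, arXiv:1803.08279.

\bibitem[M1]{M1} F. Mil\'an, The Cauchy problem for indefinite improper affine spheres and their Hessian equation, arXiv:1302.5550.

\bibitem[M2]{M2} F. Mil\'an, Singularities of improper affine maps and their Hessian equation, \emph{J. Math. Anal. Appl.} 405 (2013), 183--190.

\bibitem[R1]{R1} \`E. R. Rozendorn, The isolated singular point on a surface with regular metric and negative curvature, \emph{Dokl. Akad. Nauk SSSR} 149 (1963), 780--783.

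\bibitem[R2]{R2} \`E. R. Rozendorn, Weakly irregular surfaces of negative curvature, \emph{Russian Math. Surveys} 21:5 (1966), 57--112.

\bibitem[R3]{R3} \`E. R. Rozendorn, Bounded complete weakly nonregular surfaces with negative curvature bounded away from zero, \emph{Math. USSR-Sb.} 44 (1983), 501--509.

\bibitem[SV]{SV} T. L. Shearman, S. C. Venkataramani, Distributed branch points and the shape of elastic surfaces with constant negative curvature, arXiv:2006.14461.

\end{thebibliography}
\end{document}
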